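\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vf}{\varphi}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The integration operator on $H^\infty$]{Averages of the unit tangent and the boundedness of the integration operator on $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Smith, Stolyarov and Volberg that integration is bounded on $H^\infty$ of a simply connected domain exactly when the domain has finite interior diameter. The approximation of Bloch functions in the earlier proofs is replaced by one explicit test function, an average of unit vectors.
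\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $O\subset\bC$ be a simply connected domain, and let $H^\infty(O)$ be the space of bounded analytic functions on $O$ with the supremum norm. A base point $p\in O$ determines the integration operator
$$
J_pf\,(z)=\int_p^z f(\zeta)\,d\zeta,\quad z\in O.
$$
If $g$ maps the unit disk $\bD$ conformally onto $O$ and $g(0)=p$, then composition with $g$ carries $J_p$ to the Volterra operator
$$
T_gf\,(w)=\int_0^w f(t)g'(t)\,dt,\quad w\in\bD.
$$

For any analytic symbol $g$, integration along radii shows that $T_g$ is bounded on $H^\infty(\bD)$ when $g$ has bounded radial variation, that is, when
\begin{equation}\label{BRV}
\sup_\theta\int_0^1|g'(re^{i\theta})|\,dr<\infty.
\end{equation}
A.~Anderson, M.~Jovovic and W.~Smith \cite{AJS} conjectured the converse. W.~Smith, D.~Stolyarov and A.~Volberg \cite{SSV} proved it for univalent symbols, and their paper also contains a counterexample for general ones. Related results on $T_g$, including compactness and weighted versions, can be found in \cite{CPPR}, \cite{ELPSW} and \cite{Lin}.

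Write $d_O(z_0,z_1)$ for the infimum of the lengths of smooth paths in $O$ from $z_0$ to $z_1$, and let
$$
\diam_I O=\sup_{z_0,z_1\in O}d_O(z_0,z_1)
$$
be the interior diameter. Our aim is a simpler proof of the main theorem of \cite{SSV}, stated here with the constant that the proof provides.

\begin{theorem}\label{oper}
For every simply connected plane domain $O$ and every $p\in O$, boundedness of $J_p$ on $H^\infty(O)$ is equivalent to $\diam_I O<\infty$. Moreover,
$$
\|J_p\|\le\diam_I O\le 216\,\|J_p\|.
$$
\end{theorem}

The difficulty is to find, for a conformal map $\vf$ onto $O$, a bounded analytic function $h$ that prevents cancellation in $\int h\vf'$ along a given segment. The two earlier proofs known to us take $h=e^{-i\Phi}$. They must therefore approximate the possibly unbounded function $\arg\vf'$ on the segment by an analytic function $\Phi$ whose imaginary part is bounded on the whole domain. In \cite{SSV} this is a theorem on Bloch functions, proved by solving a $\bar\partial$-problem with a Gaussian partition of unity and Jackson's theorem.

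Recently, while studying Rubel domains, C.~MacMahon \cite[Theorem 1.2]{Mac} proved a two-point estimate that implies Theorem \ref{oper} with a constant of order $10^{42}$. He works in a strip, applies Bieberbach's inequality, and obtains $\Phi$ by convolving $\arg\vf'$ with a Gaussian. The error is controlled by Taylor's formula and a bound for the second derivative of $\arg\vf'$, and $\im\Phi$ is controlled by cancellation in the kernel.

We keep the test function strategy of \cite{SSV}. As in \cite{Mac}, we use a strip, Bieberbach's inequality and Gaussian convolution, a device that goes back to Weierstrass \cite{W}. The new point is that the approximation problem for $\arg\vf'$ need not be solved at all. Nothing requires $h$ to be free of zeros, so we take $h$ itself to be an average of the unit vectors $|\vf'|/\vf'$. Boundedness then follows from the triangle inequality, and no logarithm, conjugate function or error estimate is needed.

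Let $\Pi=\{z:|\im z|<1\}$. The function
$$
\tau(w)=\frac2\pi\log\frac{1+w}{1-w}=\frac4\pi\Big(w+\frac{w^3}3+\cdots\Big)
$$
maps $\bD$ conformally onto $\Pi$ and $[0,1)$ onto $[0,\infty)$.

\begin{theorem}\label{test}
Let $\vf$ be univalent in $\Pi$. Then
\begin{equation}\label{h}
h(z)=\int_\bR e^{-\pi(z-t)^2}\,\frac{|\vf'(t)|}{\vf'(t)}\,dt
\end{equation}
is an entire function, and

\textup{1)} $|h(z)|\le e^\pi$ for $z\in\Pi$;

\textup{2)} $\re\big(h(x)\vf'(x)\big)\ge(1-\pi/4)\,|\vf'(x)|$ for $x\in\bR$.
\end{theorem}

Apart from the Riemann mapping theorem, the only result quoted in the proofs of these two theorems is Bieberbach's inequality $|a_2|\le2$ (see \cite[Section 1.3]{Pom}), in the form
\begin{equation}\label{Bieb}
|G''(0)|\le4\,|G'(0)|\quad\text{for $G$ univalent in $\bD$}.
\end{equation}

Section \ref{deduction} deduces Theorem \ref{oper} from Theorem \ref{test}, which is proved in Section \ref{construction}. Section \ref{valent} is not needed for either theorem. It shows that the same average handles symbols with critical points, for which $\log g'$ is not available.

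\section{The proof of Theorem \ref{oper}, given Theorem \ref{test}}
\label{deduction}

Integrating along paths from $p$ to $z$ gives $|J_pf(z)|\le d_O(p,z)\|f\|_\infty$. Hence $\|J_p\|\le\diam_I O$.

Conversely, let $J_p$ be bounded. Then $J_p1=z-p$ is bounded on $O$, so $O\ne\bC$. Given distinct $z_0,z_1\in O$, choose a Riemann map $g:\bD\to O$ with $g(0)=z_0$, rotated so that $g(r)=z_1$ for some $r\in(0,1)$. Put $\vf=g\circ\tau^{-1}$ and $b=\tau(r)$, so that $\vf([0,b])$ is a smooth path from $z_0$ to $z_1$.

Let $f=h\circ\vf^{-1}$, with $h$ as in \eqref{h}. By Theorem \ref{test}, $\|f\|_\infty\le e^\pi$ and
\begin{equation}\label{main}
\Big(1-\frac\pi4\Big)\int_0^b|\vf'|\,dx\le\re\int_0^b h\vf'\,dx=\re\big(J_pf(z_1)-J_pf(z_0)\big).
\end{equation}
The right side is at most $2e^\pi\|J_p\|$. Since $e^\pi/(1-\pi/4)<108$, we get $d_O(z_0,z_1)\le216\,\|J_p\|$. \qed

\section{The proof of Theorem \ref{test}}
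\label{construction}

Write $v(t)=|\vf'(t)|/\vf'(t)$ for $t\in\bR$. We have $|v|=1$ and
$$
\big|e^{-\pi(x+iy-t)^2}\big|=e^{\pi y^2}e^{-\pi(x-t)^2}.
$$
So the integral \eqref{h} converges locally uniformly, $h$ is entire, and $|h(x+iy)|\le e^{\pi y^2}$. This proves 1).

For $x\in\bR$, inequality \eqref{Bieb} applied to $G(w)=\vf(x+\tau(w))$ reads $|\vf''(x)|\le\pi|\vf'(x)|$. Thus $|v'|=|\im(\vf''/\vf')|\le\pi$, and
$$
\re\big(v(t)\overline{v(x)}\big)=1-\frac12|v(t)-v(x)|^2\ge1-\frac{\pi^2}2(t-x)^2 .
$$
Integrate this in $t$ against $e^{-\pi(x-t)^2}$, which has mass $1$ and variance $1/(2\pi)$. The result is
$$
\re\big(h(x)\overline{v(x)}\big)\ge1-\frac\pi4,
$$
and this is 2), because $\overline{v}=\vf'/|\vf'|$. \qed

\begin{remark}
The right side of \eqref{main} equals $\re\int_{z_0}^{z_1}f$, so it is at most $e^\pi d_O(z_0,z_1)$ whether or not $J_p$ is bounded. Hence the hyperbolic geodesic $\vf([0,b])$ has length at most $108\,d_O(z_0,z_1)$, and we recover the Gehring--Hayman theorem \cite{GH}. Taking $z_0=p$ in \eqref{main} shows that, for univalent $g$, the supremum in \eqref{BRV} is at most $108\,\|T_g\|$.
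\end{remark}

\section{An extension: finitely valent symbols}
\label{valent}

An analytic function is called $n$-valent if it takes no value more than $n$ times, counting multiplicity.

\begin{prop}\label{nval}
Let $g$ be $n$-valent in $\bD$. Then $T_g$ is bounded on $H^\infty(\bD)$ if and only if \eqref{BRV} holds.
\end{prop}

In place of \eqref{Bieb} we use Cartwright's theorem (\cite{Car}; see also \cite[Chapter 2]{Hay}): if $G(z)=\sum a_kz^k$ is $n$-valent in $\bD$, then
$$
|G(z)|\le C(n)(1-|z|)^{-2n}\max_{0\le k\le n}|a_k|,\quad z\in\bD,
$$
where $C(n)$ depends only on $n$.

\begin{proof}
By Cartwright's theorem, the $n$-valent functions with $a_0=0$ and $\max_{k\le n}|a_k|=1$ form a locally bounded family. Its limit functions have the same normalization, so none is constant. By Montel's theorem there is $A=A(n)>0$ such that
\begin{equation}\label{var}
|G'(0)|+|G'(1/2)|+\int_0^{1/2}|G''|\,dx\le A\int_0^{1/2}|G'|\,dx
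\end{equation}
throughout the family. Any $n$-valent $G$ can be so normalized by subtracting $G(0)$ and multiplying by a constant. Hence \eqref{var} holds for all $n$-valent $G$.

Only the necessity of \eqref{BRV} needs proof. Fix $\theta$ and an integer $N\ge1$, and put
$$
\vf(z)=g\big(e^{i\theta}\tau^{-1}(z)\big),\qquad \mu=\vf'\,\mathbf 1_{[0,N)},\qquad \rho=\tau^{-1}(N).
$$
Summing \eqref{var} over $G(z)=\vf(z+k/2)$, $0\le k<2N$, shows that the total variation of the function $\mu$ on $\bR$ is at most $A\|\mu\|_1$. With $K(z)=Ae^{-\pi A^2z^2}$ it follows that
$$
\|K*\mu-\mu\|_1\le A\|\mu\|_1\int_\bR|s|K(s)\,ds=\frac1\pi\|\mu\|_1 .
$$

Choose a measurable $v$ on $\bR$ with $|v|=1$ and $v\mu=|\mu|$, and let $h(z)=\int_\bR K(z-t)v(t)\,dt$. As in Section \ref{construction}, $h$ is entire and $|h|\le e^{\pi A^2}$ on $\Pi$. For $f(w)=h(\tau(e^{-i\theta}w))$, Fubini's theorem gives
$$
\big|T_gf(\rho e^{i\theta})\big|=\Big|\int_\bR h\mu\,dx\Big|=\Big|\int_\bR v\,(K*\mu)\,dt\Big|\ge\Big(1-\frac1\pi\Big)\|\mu\|_1 .
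$$
Therefore
$$
\int_0^\rho|g'(re^{i\theta})|\,dr=\|\mu\|_1\le2e^{\pi A^2}\|T_g\|,
$$
and \eqref{BRV} follows on letting $N\to\infty$.
\end{proof}

\end{document}
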